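\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\title[Completeness of Laplace's method]{Integration in finite terms and completeness of Laplace's method for operators $\partial_x\partial_y+a\partial_x+b\partial_y+c$}
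\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laplace's method integrates the equation $u_{xy}+au_x+bu_y+cu=0$ when a finite chain of Laplace transformations leads to a factorizable operator.

We prove a converse in the sense of Liouville, for arbitrary analytic coefficients. If the Laplace chain is infinite, then the Riemann function cannot be expressed by algebraic operations, exponentials and quadratures, even if arbitrary functions of each of its two points are allowed. The same holds for the regular kernel of every Volterra formula for solutions, and for fundamental solutions of elliptic equations in the plane. For rational coefficients, the Riemann function is elementary if and only if the chain terminates.
\end{abstract}

\maketitle

\section{Introduction}

The oldest Darboux transformations were invented in order to solve equations explicitly. Laplace attached two of them to the operator
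\begin{equation}\label{eq:L}
L=\p_x\p_y+a\p_x+b\p_y+c\,,
\end{equation}
and their iteration produces the \emph{Laplace chain} $\dots,L_{-1},L_0=L,L_1,\dots$. The chain \emph{terminates} if it reaches a factorizable operator in at least one direction, and then $Lu=0$ is integrated by quadratures~\cite{Darboux,Goursat}. Otherwise we call it \emph{infinite}. Shemyakova~\cite{Shem} proved that, when the chain is long enough, every Darboux transformation of $L$ factors into Laplace and Wronskian ones. So the transformations are known. We ask whether any equations solvable in finite terms lie beyond their reach.

All solutions of $Lu=0$ are expressed through one function, the Riemann function $R(x,y;\xi,\eta)$. A good example to keep in mind is $L=\p_x\p_y+\lambda(\lambda+1)(x-y)^{-2}$, for which
\[
R={}_2F_1(-\lambda,\lambda+1;1;z)\,,\qquad z=\frac{(x-\xi)(y-\eta)}{(x-y)(\xi-\eta)}\,.
\]
For integer $\lambda$ the chain terminates and $R$ is rational. For all other $\lambda$ the chain is infinite. The hypergeometric equation is then irreducible and has a logarithmic solution at $z=0$, so $R$ cannot be expressed by quadratures.

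\begin{quote}
\textit{Problem: can an operator~\eqref{eq:L} with an infinite Laplace chain have a Riemann function, or any other regular Volterra kernel for its solutions, expressible in finite terms?}
\end{quote}

For ordinary linear equations, questions of this kind are answered by the theories of Liouville and Picard--Vessiot, see~\cite{Kolchin,vdPS,KT}. For~\eqref{eq:L}, the classical converse to Laplace's method concerns formulas with no integral at all: if $\sum\alpha_j(x,y)\varphi^{(j)}(y)$ is a solution for every $\varphi$, with some $\alpha_j\ne0$, then the chain terminates~\cite{Darboux,Goursat}. Tsarev~\cite{Tsarev98,Tsarev06} recast termination as a generalized factorization. Kernels of prescribed shape, polynomial or exponential, have been studied in the theory of Bergman operators~\cite{BR,AK}. Riemann functions of particular equations have been computed by separation of variables, integral transforms and symmetries~\cite{Copson,Geddes,Ibragimov,Zeitsch}. We know of no earlier result that excludes all expressions in finite terms for all operators with an infinite chain.

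We prove that the answer to the Problem is negative, with no restriction on the analytic coefficients $a,b,c$. Thus \emph{an equation $Lu=0$ has a solution formula with a Liouvillian kernel if and only if its Laplace chain terminates} (Theorem~\ref{thm:main}). In particular, a Schr\"odinger operator $-\Delta+V$ in the plane can have a Liouvillian fundamental solution only if it comes from the Laplacian by Moutard transformations (Corollary~\ref{cor:elliptic}).

Differential Galois theory does not apply directly, because the solution space has infinite dimension. We first show that, for an infinite chain, a Liouvillian solution must satisfy linear ordinary differential equations. Their Galois group is then virtually solvable. On the other hand, no solution can be concentrated on a moving characteristic, and this forces a logarithm, as in the example, into an irreducible factor of the ordinary equations. These two conclusions are incompatible. For transcendental coefficients the characteristic $y=\eta$ need not be a divisor in the algebraic sense. We overcome this by means of the Darboux transformations from $L$ back to itself.

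Sec.~\ref{sec:known} gives the definitions and recalls the known types of formulas. Sec.~\ref{sec:proof} contains the proof and ends with the general statement. One local estimate is postponed to the Appendix.

\section{Liouvillian functions and known types of solution formulas}\label{sec:known}

The coefficients of $L$ are holomorphic in a bidisc $U=U_x\times U_y$, which may be taken as small as we like. We have
\[
L=(\p_x+b)(\p_y+a)-h=(\p_y+a)(\p_x+b)-k\,,
\]
where $h=a_x+ab-c$ and $k=b_y+ab-c$. If $h\neq0$, the operator $\p_y+a$ defines an invertible Darboux transformation $L\to L_1$. If $k\ne0$, the operator $\p_x+b$ defines $L\to L_{-1}$. The coefficients and invariants of $L_n$ carry the index $n$.

Unless we say otherwise, a differential field has characteristic zero and two commuting derivations $\p_x,\p_y$.

\begin{definition}\label{def:liouv}
An element $\theta$ is \emph{primitive} over a differential field $F'$ if $\theta_x,\theta_y\in F'$, and \emph{exponential} if $\theta_x/\theta,\theta_y/\theta\in F'$. An element $u$ is \emph{Liouvillian} over $F'$ if the differential field $F'\langle u\rangle$ is contained in a field obtained from $F'$ by finitely many successive adjunctions of algebraic, primitive and exponential elements. It is \emph{holonomic} over $F'$ if its derivatives span a finite-dimensional $F'$-space.

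A function of $x,y,\xi,\eta$ is called \emph{Liouvillian} if it is Liouvillian over the field $F_0$ generated by all meromorphic functions of $(x,y)\in U$ and all meromorphic functions of $(\xi,\eta)\in U$.
\end{definition}

This class contains the algebraic, elementary and Liouvillian functions of four variables in the usual sense. It also allows the coefficients of $L$, its particular solutions, and any other functions of $(x,y)$ as ingredients.

\begin{definition}\label{def:formula}
A \emph{solution formula} in the $y$-direction is a non-zero operator
\begin{equation}\label{eq:formula}
\varphi\longmapsto\sum_{j=0}^m\alpha_j(x,y)\varphi^{(j)}(y)+\int_{y_0}^yH(x,y;\eta)\varphi(\eta)\,d\eta
\end{equation}
that takes every holomorphic $\varphi$ to a solution of $Lu=0$. Here the $\alpha_j$ are holomorphic in $U$, and the \emph{kernel} $H$ is holomorphic in $U\times U_y$. Formulas in the $x$-direction are defined symmetrically.
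\end{definition}

Such representations were studied by Le Roux~\cite{LeRoux}. We recall the main known types of formulas.

\smallskip\noindent\textbf{1\quad\textit{Laplace's formulas}}\\
If $k_n=0$, then $L_n$ has solutions $g(x,y)\varphi(y)$. If $h_n=0$, it has solutions $g(x,y)\varphi(x)$. Inverse Laplace transformations turn these into a solution formula for $L$ with $H=0$, on a smaller bidisc.

\smallskip\noindent\textbf{2\quad\textit{The Riemann function}}\\
As a function of $(x,y)$, it is the solution of
\[
LR=0\,,\qquad R|_{y=\eta}=e^{-\int_\xi^xb(s,\eta)ds}\,,\qquad R|_{x=\xi}=e^{-\int_\eta^ya(\xi,s)ds}\,.
\]
For each fixed $\xi$ it is the kernel of a solution formula with all $\alpha_j=0$.

\smallskip\noindent\textbf{3\quad\textit{Fundamental solutions of elliptic equations}}\\
An analytic second order elliptic operator in the plane takes the form~\eqref{eq:L}, up to a factor, in isothermal coordinates $x=z$, $y=\bar z$. Up to a constant factor, its analytic fundamental solutions are
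\begin{equation}\label{eq:G}
G=R\log\bigl((x-\xi)(y-\eta)\bigr)+G_0\,,
\end{equation}
with $G_0$ holomorphic in $U\times U$, see~\cite{Vekua}.

\smallskip\noindent\textbf{4\quad\textit{Singular kernels and fixed contours}}\\
These lie outside Definition~\ref{def:formula}, and our theorem cannot be extended to them. The equation $u_{xy}=u$ has an infinite chain. Yet it admits the singular kernel $(y-\eta)^{-1/2}\cosh 2\sqrt{x(y-\eta)}$, and it admits the kernel $e^{\eta x+y/\eta}$ on a fixed contour.

\section{The problem of integration in finite terms for $L=\p_x\p_y+a\p_x+b\p_y+c$}\label{sec:proof}

Until Sec.~\ref{sec:general}, and in the Appendix, \emph{the Laplace chain is assumed infinite}. We write $\p=\p_y$. After a gauge transformation $b=0$, so that $L=(\p+a)\p_x+c$.

Let $K$ be a differential closure of the field of meromorphic functions on $U$. Passing to a differential closure adds only algebraic constants~\cite{McGrail}, so the constants of $K$ are $\CC$. Put $K_x=\ker\p$ and $K_y=\ker\p_x$. These algebraically closed subfields consist of the ``functions of $x$'' and the ``functions of $y$''. Let $C$ be a second copy of $K$, with $g\mapsto\hat g$ the copying map, on which $\p_x$ and $\p$ act by zero. It stands for the functions of $(\xi,\eta)$. Put
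\[
D=K[\p_x,\p]\,,\qquad \cA=K\otimes_\CC C\,,\qquad F=\Frac\cA\,.
\]
We often use the following fact, valid for any set of derivations~\cite[Ch.~II, \S1]{Kolchin}.
\begin{itemize}
\item[(LD)] A differential field and the constants of any extension of it are linearly disjoint over its own constants.
\end{itemize}

\subsection{The module of the equation}

The first lemma is essentially classical, compare~\cite{Goursat,Tsarev98}.

\begin{lemma}\label{lem:critical}
Let $F'\supset K$ be a differential field. Every non-zero submodule of $\cM_{F'}=F'[\p_x,\p]/F'[\p_x,\p]L$ has finite codimension. In particular, a solution of $Lu=0$ annihilated by a non-zero element of $F'[\p]$ is holonomic over $F'$.
\end{lemma}

\begin{proof}
Let $m_0$ be the class of $1$. Put $m_{n+1}=(\p+a_n)m_n$ for $n\ge0$ and $m_{n-1}=(\p_x+b_n)m_n$ for $n\le0$. These elements form a basis, and $L_nm_n=0$. Hence $(\p_x+b_n)m_{n+1}=h_nm_n$ for $n\geq0$, and $(\p+a_n)m_{n-1}=k_nm_n$ for $n\le0$. No invariant vanishes, so for all $n$
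\begin{equation}\label{eq:basis}
\p m_n\in K^\times m_{n+1}+Km_n\,,\qquad \p_xm_n\in K^\times m_{n-1}+Km_n\,.
\end{equation}
If $v\ne0$ has lowest index $i$ and highest index $j$, the elements $\p^nv$ and $\p_x^nv$ reduce every vector to the span of $m_i,\dots,m_j$.
\end{proof}

\begin{lemma}\label{lem:nofree}
Let $\cX$ be a submodule of a $D$-module generated by elements annihilated by $L$. Then every $K[\p]$-linear map from $\cX$ to a free $K[\p]$-module is zero.
\end{lemma}

\begin{proof}
We may assume that there are finitely many generators and that the target is $K[\p]$. Then $\cX$ has a finite filtration whose factors are subquotients of $\cM_K$, and it suffices to treat each factor. By Lemma~\ref{lem:critical}, a factor is either finite-dimensional, hence a torsion $K[\p]$-module, or a submodule $\cM'\subset\cM_K$ of finite codimension. By~\eqref{eq:basis}, $\cM'$ is torsion-free of rank one over $K[\p]$. A non-zero map $\cM'\to K[\p]$ would therefore be injective, and $\cM'$ would be a cyclic $K[\p]$-module. Then the indices occurring in $\cM'$ would be bounded below, which contradicts finite codimension.
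\end{proof}

\subsection{Waves and Darboux symmetries}

Let $\Psi=K((\p^{-1}))$ be the skew field of formal pseudodifferential operators, and let $\cQ\subset\Psi$ be the skew field of fractions of $K[\p]$. Then $L=(\p+a)(\p_x-\rho)$, where $\rho=-(\p+a)^{-1}c$. As in the dressing method of soliton theory, successive integrations in $x$ give
\[
W=1+w_1\p^{-1}+\dots\in\Psi\quad\text{with}\quad W_x=\rho W\,.
\]
In a module with compatible actions of $\Psi$ and $\p_x$, the equation $Ls=0$ is equivalent to $\p_x(W^{-1}s)=0$.

\begin{definition}
The skew field of \emph{Darboux symmetries} of $L$ is
\[
E=\{e\in\cQ:\ e_x=[\rho,e]\}\,.
\]
\end{definition}

For example, if non-zero $M_1,M_2\in K[\p]$ define Darboux transformations from $L$ to the same operator, then $M_1^{-1}M_2\in E$. For $e\in E$ the operator $e^0=W^{-1}eW$ has coefficients in $K_y$. It has the same principal symbol as $e$.

We need a formal version of the distributions $t_+^\mu/\Gamma(\mu+1)$, where $t$ stands for $y-\eta$. For a field $\kappa\supset\CC$ and $\nu\in\kappa$, let $\cP_\nu(\kappa)$ be the space of series $\sum_{n\ge n_0}c_n\ep_{\nu+n}$ with $c_n\in\kappa$. The rules
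\[
\p\ep_\mu=\ep_{\mu-1}\,,\qquad t\ep_\mu=(\mu+1)\ep_{\mu+1}
\]
make it a module over $\cE(\kappa)=\kappa[[t]]((\p^{-1}))$. Consideration of the lowest index shows that a monic differential operator acts injectively. Every non-zero $P\in\cE(\kappa)$ satisfies $P\ep_\mu=\beta(\mu)\ep_{\mu+d}+\cdots$ for some integer $d$ and non-zero polynomial $\beta$, so its kernel has finite dimension.

The \emph{profile map} $\cP_0(\kappa)\to\kappa[[t]]$ sends $\ep_n$ to $t^n/n!$ for $n\geq0$ and to $0$ for $n<0$. It is $\kappa[[t]][\p]$-linear. Its kernel $\cJ(\kappa)\cong\kappa((t))/\kappa[[t]]$ is spanned by the derivatives of the delta function $\ep_{-1}$. Any embedding $K\to\kappa$ gives a Taylor homomorphism $g\mapsto\sum(\p^ng)t^n/n!$ from $K$ to $\kappa[[t]]$, and hence a homomorphism $\Psi\to\cE(\kappa)$. For this action
\begin{equation}\label{eq:free}
\cJ(\kappa)\cong K[\p]\otimes_K\kappa\quad\text{is a free $K[\p]$-module.}
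\end{equation}

Let $Z$ be an algebraically closed $\p$-stable field with $\CC\subset Z\subset K_y$. Put
\[
\kappa_Z=\Frac(K\otimes_ZC)\,,
\]
with $\p_x$ acting through the first factor. The two copies of $K$ give two homomorphisms $j_1,j_2\colon\Psi\to\cE(\kappa_Z)$, which agree on $Z((\p^{-1}))$. On $\cP_\nu(\kappa_Z)$, for $\p_x\nu=0$, we let $\Psi$ act through $j_1$, let $C$ act by scalars, and let $\p_x$ act on coefficients. The map $\cA\to\kappa_Z[[t]]$ given by $j_1$ on $K$ and by the inclusion on $C$ is injective by (LD). Thus $F\subset\kappa_Z((t))$.

The next lemma is a form of the Jacobson density argument.

\begin{lemma}\label{lem:density}
The solutions of $Ls=0$ in $\cP_\nu(\kappa_Z)$ form a left $E$-space $S$, and the map $\cQ\otimes_ES\to\cP_\nu(\kappa_Z)$ is injective.
\end{lemma}

\begin{proof}
Elements of $E$ commute with $\p_x-\rho$, which gives the first claim. Suppose $\sum q_is_i=0$ is a shortest $\cQ$-relation among $E$-independent solutions, with $q_1=1$. Applying $\p_x-\rho$ gives the shorter relation $\sum((q_i)_x-[\rho,q_i])s_i=0$. So all $q_i$ lie in $E$, a contradiction.
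\end{proof}

Write $\kappa_0=\kappa_Z$ for $Z=K_y$. The kernel of $\p_x$ in $\kappa_0$ is $C$, so the constants of $\kappa_0((t))$ are $C$.

\begin{definition}
A \emph{wave} is a non-zero $s\in\cP_0(\kappa_0)$ with $Ls=0$.
\end{definition}

For $\Gamma\in\Psi$ put $\langle\Gamma\rangle=j_2(\Gamma)\ep_{-1}$. This defines a bijection $\Psi\to\cP_0(C)$. Hence the waves are exactly the elements $[\Gamma]=W\langle W^{-1}\Gamma\rangle$ with $\Gamma\ne0$. Since $j_1(e^0)=j_2(e^0)$ over $\kappa_0$, we have
\begin{equation}\label{eq:bimodule}
e[\Gamma]=[e\Gamma]\,,\qquad \hat g[\Gamma]=[\Gamma g]\qquad(e\in E,\ g\in K)\,.
\end{equation}

\begin{lemma}\label{lem:inj}
For every wave $s$, the profile map is injective on $\cA[\p_x,\p]s$.
\end{lemma}

\begin{proof}
As a $D$-module, $\cA[\p_x,\p]s$ is generated by the solutions $\hat gs$. The kernel of the profile map on it is a $D$-submodule contained in $\cJ(\kappa_0)$. Apply Lemma~\ref{lem:nofree} and~\eqref{eq:free}.
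\end{proof}

The algebraic form of our result is the following. Its proof occupies Secs.~\ref{sec:hol}--\ref{sec:variable}.

\begin{theorem}\label{thm:alg}
If the Laplace chain is infinite, no wave has a profile that is Liouvillian over $F$.
\end{theorem}

\subsection{Reduction to the case of a holonomic profile}\label{sec:hol}

A Liouvillian function, such as $\exp\exp(x\eta)$, need not be holonomic over $F$. We show that solutions of $Lu=0$ behave better. The basic step is proved in the Appendix.

\begin{proposition}\label{prop:step}
Let $F'\supset K$ be an algebraically closed differential field. Let $\theta$ be transcendental over $F'$, and primitive or exponential. Suppose that the kernel of $\p_x$ in $F'(\theta)$ lies in $F'$. Then a solution of $Lu=0$ that is holonomic over $F'(\theta)$ is holonomic over $F'$.
\end{proposition}

\begin{theorem}\label{thm:hol}
If $u\in\kappa_0((t))$ is Liouvillian over $F$ and $Lu=0$, then $u$ is holonomic over $F$.
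\end{theorem}

\begin{proof}
The generators of a Liouvillian tower containing $u$ solve a finite system of differential equations and inequations over $F\langle u\rangle$, and every solution of this system gives such a tower. So we may choose the tower $F=F^0\subset\dots\subset F^n$ inside a differential closure of $F\langle u\rangle$. Its constants are then $C$.

Let $X$ and $Y$ be the kernels of $\p$ and $\p_x$, respectively, in the algebraic closure of $F^n$. Holonomicity descends along algebraic extensions. Proposition~\ref{prop:step} applies to each non-trivial step of the tower of algebraic closures $\overline{YF^i}$. Hence $u$ is holonomic over $YF=KY$. Interchanging $x$ and $y$, and changing the gauge accordingly, we find that $u$ is also holonomic over $KX$.

We claim that $KX$ and $KY$ are linearly disjoint over $F$. By (LD) for $\p$, it is enough to show that every $z\in KY$ with $\p z=0$ lies in $F$. By (LD) for $\p_x$, we can write $z=g/g'$ with $g,g'\in K\otimes_{K_y}Y_0$, where $Y_0\subset Y$ is a finitely generated $\p$-algebra over $K_y$. The field $K_y$ is differentially closed for $\p$: any $\p$-extension of it, with $\p_x=0$, can be amalgamated with $K$. So the $\p$-homomorphisms $\pi\colon Y_0\to K_y$ over $K_y$, extended $K$-linearly, have no common kernel on $K\otimes_{K_y}Y_0$.

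Expand $g=\sum\omega_ig_i$ and $g'=\sum\omega_ig_i'$ in a basis $(\omega_i)$ of $K$ over the field $K_xK_y$. If $\pi g'\ne0$, then $\pi g/\pi g'\in K_x$, so the vectors $(\pi g_i)$ and $(\pi g_i')$ are proportional. Thus every $\pi$ annihilates $g'(g_ig_l'-g_lg_i')$, and this element is zero. Therefore $z=g_l/g'_l\in K_xY$ for some $l$. The $\p$-constants of $K_xY$ are $K_xC\subset F$, which proves the claim.

Let $V=F[\p_x,\p]u$. Choose finite sets that span the spaces generated by $V$ over $KX$ and over $KY$. Choose a basis of the $KXY$-span of $V$, scaled so that both sets have coordinates in $KX\otimes_FKY$. There are then finite-dimensional $F$-spaces $V_1\subset KX$ and $V_2\subset KY$ such that all coordinates of elements of $V$ lie in
\[
(KX\otimes V_2)\cap(V_1\otimes KY)=V_1\otimes V_2\,.
\]
So $V$ has finite dimension.
\end{proof}

\subsection{Moving a wave to the generic point of a divisor}\label{sec:move}

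In this subsection $s=[\Gamma]$ is a wave with a profile holonomic over $F$, and $\cV=\cA[\p_x,\p]s$. For $e\in E$ of order at most zero, let $\sigma(e)$ be its coefficient of $\p^0$. These coefficients form a subfield $Z_E\subset K_y$.

\begin{proposition}\label{prop:trdeg}
The field $Z_E$ has transcendence degree one over $\CC$. If all non-zero elements of $E$ have order zero, then there is a non-zero $\Gamma_1\in\Psi$ with $e=\Gamma_1\sigma(e)\Gamma_1^{-1}$ for all $e\in E$.
\end{proposition}

\begin{proof}
The profile is annihilated by a non-zero operator $\sum\hat g_iA_i$, where $A_i\in K[\p]$ and the $g_i$ are independent over $\CC$. By Lemma~\ref{lem:inj}, $\sum A_i[\Gamma g_i]=0$. By Lemma~\ref{lem:density} and~\eqref{eq:bimodule},
\begin{equation}\label{eq:z}
\sum e_i\Gamma g_i=0\quad\text{for some non-zero}\quad z=\sum e_i\otimes\hat g_i\in E\otimes_\CC C\,.
\end{equation}
If $Z_E=\CC$, elements of $E$ of equal order have proportional symbols. Then $z$ can be rewritten with $e_i$ of distinct orders, and~\eqref{eq:z} is impossible. So the transcendence degree is at least one.

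Let $f_l=\sigma(d_l)$, $l=1,2$, be non-constant, where $d_l\in E$ has order zero. We claim:
\begin{itemize}
\item[$(*)$] some wave $s'$ is annihilated by operators $P_1,P_2\in\cA[\p]$ whose leading coefficients are non-zero polynomials $p_1\in C[f_1]$ and $p_2\in C[f_2]$.
\end{itemize}

\emph{Case (a): some $e\in E$ has positive order.} For every $n$ there are non-zero $A_n,B_n\in K[\p]$ of order $O(n)$ such that all $A_ne^i$ and $d_l^{\,j}B_n$ with $0\le i,j\le n$ are differential operators. Indeed, let $Q$ be a left denominator of $e$. A least common left multiple gives $(A_ne^n)Q^{-1}=\widetilde Q^{-1}\widetilde A$ with $\ord\widetilde Q\le\ord Q$, and we put $A_{n+1}=\widetilde QA_n$. The construction of $B_n$ is symmetric.

For fixed $l$, the $(n+1)^2$ differential operators $A_ne^id_l^{\,j}B_n$ have order $O(n)$. For large $n$ they therefore satisfy a non-trivial relation $\sum A_ne^id_l^{\,j}B_ng_{ij}=0$ with $g_{ij}\in K$. So $\sum\hat g_{ij}e^id_l^{\,j}$ annihilates $s'=[B_n]$. Multiply it by a common left denominator of the $e^id_l^{\,j}$. Up to a factor from $K^\times$, the leading coefficient of the resulting operator is $\sum_j\hat g_{ij}f_l^{\,j}$, where $i$ is the largest index that occurs. This gives $(*)$.

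\emph{Case (b): all non-zero elements of $E$ have order zero.} Then $\sigma$ is an injective ring homomorphism, so $E$ is commutative. The operator $\sum\hat g_i\,j_2(e_i^0)\in\cE(C)$ is non-zero, because its coefficient of $\p^0$ is the image of $\sum\sigma(e_i)\otimes\hat g_i\ne0$. So the solutions annihilated by $z$ form a non-zero finite-dimensional $C$-space. The commuting operators $e-\widehat{\sigma(e)}$ preserve this space and raise the lowest index. Hence they are nilpotent on it and have a common null vector $s'=[\Gamma_1]$. By~\eqref{eq:bimodule}, $e\Gamma_1=\Gamma_1\sigma(e)$. Clearing the denominators of $d_l-\hat f_l$ gives $(*)$.

Now suppose that $f_1,f_2$ are algebraically independent. Choose a finitely generated field $C_1\subset C$ over $\CC$ such that $P_1,P_2$ have coefficients in $\cA_1=K\otimes_\CC C_1$. This ring is a Noetherian normal domain, and it is flat over $C_1[f_1,f_2]$. So no prime $\mathfrak q\subset\cA_1$ of height one contains both $p_1$ and $p_2$.

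Let $\Lambda=\sum_{j\le N}\cA_1\p^js'$, where $N$ is the larger of the orders of $P_1,P_2$. The module $\cA_1[\p]s'$ is torsion-free by Lemma~\ref{lem:inj}. It lies in every localization $\Lambda_{\mathfrak q}$, since one of $p_1,p_2$ is a unit at $\mathfrak q$. The intersection of these localizations is the bidual of $\Lambda$, which is finitely generated. So $s'$ is annihilated by a monic element of $\cA_1[\p]$. This is impossible, since monic operators are injective on $\cP_0$.
\end{proof}

Fix $e_*\in E$ of order zero with non-constant $f=\sigma(e_*)$. \emph{From here to the end of Sec.~\ref{sec:variable}, we replace $\p$ by $f_y^{-1}\p_y$}, so that $\p f=1$. The new derivation commutes with $\p_x$. The rings $K[\p]$, $D$, $\cQ$, $\Psi$, $E$, the elements $\rho$, $W$, and the module $\cV$ are unchanged. Let $Z$ be the algebraic closure of $\CC(f)$ in $K_y$. It is $\p$-stable and contains $Z_E$. Put $\kappa=\kappa_Z$, and define $j_1$, $j_2$ and $\langle\,\cdot\,\rangle$ by means of the new derivation. Write
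\[
e_*^0=f+r\p^{-1}+\cdots\,,\qquad \nu=1\otimes\hat r-r\otimes1\in\kappa\,.
\]

\begin{proposition}\label{prop:move}
There is an injective $\cA[\p_x,\p]$-linear map $\Phi\colon\cV\to\cP_\nu(\kappa)$.
\end{proposition}

\begin{proof}
In case (a) above, take $e\in E$ of order $d>0$ and put $e_1=d\,e\,[e,e_*]^{-1}$. Then $e_1=\p+\cdots$, so the ring of principal symbols of $E$ is $Z_E[\zeta^{\pm1}]$, where $\zeta$ is the symbol of $\p$. In case (b) this ring is $Z_E$.

Put $\kappa_1=\Frac(K_y\otimes_ZC)$; this field is annihilated by $\p_x$. The homomorphisms $J_i(e)=j_i(e^0)$ from $E$ to $\cE(\kappa_1)$, $i=1,2$, have equal principal symbols. We show that
\begin{equation}\label{eq:conj}
J_1(e)=T\p^{-\nu}J_2(e)\p^{\nu}T^{-1}\qquad(e\in E)
\end{equation}
for some invertible $T\in\cE(\kappa_1)$. Here conjugation by $\p^{-\nu}$ fixes $\p$ and takes $t$ to $t-\nu\p^{-1}$. The argument is the usual one for quantized contact transformations~\cite{SKK}.

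Suppose that a conjugate $J$ of $J_2$ satisfies $\ord(J_1e-Je)\le\ord e-m$ for all $e$, where $m\ge1$. The term of order $\ord e-m$ in this difference depends only on the symbol of $e$, and it defines a $\CC$-derivation on the ring of symbols. Since $Z_E$ is algebraic over $\CC(f)$, this derivation is determined by $\alpha,\beta\in\kappa_1[[t]]$ in
\[
J_1e_*-Je_*=\alpha\p^{-m}+\cdots\,,\qquad J_1e_1-Je_1=\beta\p^{1-m}+\cdots\,.
\]
In case (b) only $\alpha$ occurs. In case (a) the element $[e_1,e_*]-1$ of $E$ has negative order. Applying $J_1-J$ to it and taking the coefficient of $\p^{-m}$ gives
\begin{equation}\label{eq:closed}
\alpha'+(1-m)\beta=0\,.
\end{equation}

Start with $m=1$ and $J=J_2$. Then $\alpha=j_1(r)-j_2(r)$ does not depend on $t$. In case (a) this follows from~\eqref{eq:closed}. In case (b) it holds because $r=\ord\Gamma_1$ is an integer, by Proposition~\ref{prop:trdeg}. Setting $t=0$ gives $\alpha=-\nu$. Conjugation by $\exp(-\int_0^t\beta)\,\p^{-\nu}$ removes both $\alpha$ and $\beta$; in case (b) nothing needs to be done. For $m\ge2$, conjugation by $1+(1-m)^{-1}\alpha\p^{1-m}$ removes both, again by~\eqref{eq:closed}. The product of these corrections converges, which proves~\eqref{eq:conj}.

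Let $\p^{-\nu}\colon\cP_0\to\cP_\nu$ send $\ep_n$ to $\ep_{\nu+n}$. By~\eqref{eq:bimodule} and~\eqref{eq:conj},
\[
[\Gamma']\longmapsto W\,T\p^{-\nu}\langle W^{-1}\Gamma'\rangle\qquad(\Gamma'\in\Psi)
\]
is an injective map, linear over $E$ and $C$, from the solutions in $\cP_0(\kappa_0)$ to the solutions in $\cP_\nu(\kappa)$. By Lemma~\ref{lem:density} it extends to an injective $\cQ$-linear map of their $\cQ$-spans. The extension commutes with $\p_x$, since $\p_x(qs')=(q_x+q\rho)s'$ for every solution $s'$. Restrict it to $\cV$.
\end{proof}

\subsection{The case of zero exponent}\label{sec:zero}

Suppose now, contrary to Theorem~\ref{thm:alg}, that the profile $u$ of a wave $s$ is Liouvillian over $F$. By Theorem~\ref{thm:hol} it is holonomic, so Sec.~\ref{sec:move} applies. By Lemma~\ref{lem:inj} we may identify $\cV$ with $\cA[\p_x,\p]u$. Choose a simple submodule $\cS$ of the non-zero finite-dimensional module $F[\p_x,\p]u$, and put $\cX=\cS\cap\cV$. Clearing denominators shows that $\cX\neq0$.

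We use the main theorem on Liouvillian solutions, see~\cite[Ch.~VI]{Kolchin} or~\cite[Sec.~1.5 and App.~D]{vdPS}. It implies that, over a field with algebraically closed constants, a simple differential module with a non-zero Liouvillian solution has a Galois group with solvable identity component. The group of $\cS$ also has a faithful irreducible representation, so its identity component is a torus. Thus
\begin{equation}\label{eq:torus}
\overline F\otimes_F\cS\quad\text{is a direct sum of one-dimensional modules.}
\end{equation}

In this subsection we assume $r\in Z$, so that $\nu=0$. The kernel $\mathfrak q$ of $\cA\to K\otimes_ZC$ is generated by the elements $g\otimes1-1\otimes\hat g$ with $g\in Z$. The minimal equation of $g$ over $\CC(f)$ shows that each of them is divisible in $\cA_{\mathfrak q}$ by $t=f\otimes1-1\otimes\hat f$. Since $\cA_{\mathfrak q}\subset\kappa[[t]]$, the ring $\cA_{\mathfrak q}$ is a discrete valuation ring with completion $\kappa[[t]]$. In particular $\kappa[[t]]$ is flat over $\cA$, so
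\[
\widehat\cX=\kappa[[t]]\otimes_\cA\cX\quad\text{embeds in}\quad\widehat\cS=\kappa((t))\otimes_F\cS\,.
\]
The map $\Phi$ induces a $\kappa[[t]][\p]$-linear map $\widehat\cX\to\cP_0(\kappa)$.

By~\eqref{eq:torus}, the $\kappa((t))[\p]$-module $\widehat\cS$ becomes semisimple after an algebraic extension, and so it is semisimple. Write $\widehat\cS=\kappa((t))^m\oplus\mathcal Y$, where $\mathcal Y$ has no subquotient isomorphic to $\kappa((t))$. By Lemma~\ref{lem:nofree} and~\eqref{eq:free}, the projection of $\cX$ to the first summand lies in $\kappa[[t]]^m$.

Take $w=(w',w'')\in\cX$. Scale the minimal operator annihilating $w''$ so that it has the form
\[
P''=\beta_0(t\p)+t\beta_1(t\p)+\cdots\,,\qquad\beta_0\ne0\,.
\]
The polynomial $\beta_0$ has no integer root. Otherwise its largest integer root would give a non-zero solution of $P''$ in $\kappa((t))$, and hence a subquotient of $\mathcal Y$ isomorphic to $\kappa((t))$. Since $t\p\ep_n=n\ep_n$, the operator $P''$ is injective on $\cP_0(\kappa)$.

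The element $P''w$ lies in the Noetherian $\kappa[[t]]$-module $\kappa[[t]]^m$, so it is annihilated by a monic $P'\in\kappa[[t]][\p]$. Thus $P'P''\Phi(w)=0$, and hence $\Phi(w)=0$. This contradicts the injectivity of $\Phi$.

\subsection{The case of a variable exponent}\label{sec:variable}

It remains to treat $r\notin Z$. Then $r$ is transcendental over $Z$, and $\nu$ is not an integer. So $\ep_\nu\mapsto t^\nu$ identifies $\cP_\nu(\kappa)$ with $t^\nu\kappa((t))$. We shall specialize $\nu$ to a negative integer and obtain a pole, which Lemma~\ref{lem:nofree} forbids.

Embed $\overline F$ in the field of Puiseux series over $\bar\kappa$, and extend $\Phi$ linearly to $\overline F\otimes_F\cS$. Fix a non-zero $v\in\cX$. By~\eqref{eq:torus}, $v=\sum v_j$ with $\p v_j=q_jv_j$ and $q_j\in\overline F$. Each non-zero $\Phi(v_j)$ is $t^\nu$ times a Puiseux series, so
\[
\Phi(v_j)=c_j\,t^{\nu+\mu_j}\exp\int_0^t\Bigl(q_j-\frac{\nu+\mu_j}{t}\Bigr)dt\,,\qquad c_j\in\bar\kappa\,,\quad\mu_j\in\mathbb Q\,.
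\]
Put $B_0=K\otimes_ZC$. The series $q_j$ is algebraic over $B_0[[t]]$. By Eisenstein's theorem (Hensel's lemma applied after a finite truncation), its coefficients lie in a finitely generated $B_0$-algebra. Hence all coefficients of $\Phi(v)$ lie in a finitely generated $B_0$-algebra $B\subset\bar\kappa$. After inverting finitely many elements, we may assume that $B$ is stable under $\p_x$ and that the lowest coefficient of $\Phi(v)$ is a unit of $B$. Then
\[
\Phi(Dv)\subset t^\nu B((t))\,.
\]

We claim that for all but finitely many integers $N$ there is a homomorphism $\pi$ from $B$ to a field $\kappa'$ with $\pi(\nu)=-N$. Since $B$ is a finitely generated domain over $B_0$, there is a non-zero $g\in B_0$ such that every prime of $B_0$ not containing $g$ lifts to $B$. Choose a finitely generated field $C_1\subset C$ over $Z$ such that $g$ and $\nu$ lie in the Noetherian domain $B_1=K\otimes_ZC_1$. The element $\nu+N$ is not a unit of $B_1$, because it vanishes in the non-zero quotient $K\otimes_{Z(r)}C_1$ formed by means of $r\mapsto\hat r+N$. So it lies in a prime of height one. These primes are distinct for distinct $N$, and only finitely many of them contain $g$. The others lift to $B_0$ by faithful flatness, and then to $B$. This proves the claim.

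Applying $\pi$ to the coefficients and to the exponent gives a $K[\p]$-linear map $Dv\to\kappa'((t))$. For large $N$ the image of $v$ has a pole. We obtain a non-zero map $Dv\to\cJ(\kappa')$, which contradicts Lemma~\ref{lem:nofree} and~\eqref{eq:free}. Theorem~\ref{thm:alg} is proved.

\subsection{The general statement}\label{sec:general}

We now drop the assumption on the chain.

\begin{theorem}\label{thm:main}
Let $L=\p_x\p_y+a\p_x+b\p_y+c$ have holomorphic coefficients. The following are equivalent:
\begin{enumerate}
\item the Laplace chain of $L$ terminates;
\item on some bidisc, $L$ has a solution formula with zero kernel, in one of the two directions;
\item on some bidisc, $L$ has a solution formula with a Liouvillian kernel, in one of the two directions.
\end{enumerate}
Moreover, if the Riemann function of $L$ is Liouvillian, then the chain terminates.
\end{theorem}

\begin{proof}
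Laplace's formulas give (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Suppose that the chain is infinite. By symmetry it is enough to consider the $y$-direction, and we may take $b=0$.

Expand in powers of $t=y-\eta$. The Taylor coefficients of a kernel $H$ are functions of $(x,\eta)$. Those of $R=\sum R_nt^n$ are finite sums of products of a function of $(x,\eta)$ and a function of $(\xi,\eta)$. This follows by induction: $R_0=1$, the equation $LR=0$ expresses $\p_xR_{n+1}$ through $R_0,\dots,R_n$ and their $x$-derivatives, and $R_{n+1}|_{x=\xi}$ is a function of $(\xi,\eta)$. By (LD) for $\p_x$, the field generated by these two kinds of functions is naturally a subfield of $\kappa_0$. So Taylor expansion embeds $F_0\langle H\rangle$ and $F_0\langle R\rangle$ in $\kappa_0((t))$, and it carries $F_0$ into $F$. By amalgamation of differential fields, an element that is Liouvillian over $F_0$ is Liouvillian over $F$.

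The operator~\eqref{eq:formula} has the distribution kernel $s=\sum\alpha_j\ep_{-1-j}+H\ep_0$, and its composition with $L$ has the distribution kernel $Ls$. An operator of this form vanishes exactly when its distribution kernel does. Hence $s$ is a wave with profile $H$. Likewise $R\ep_0$ is a wave with profile $R$, since $L(R\ep_0)=(LR)\ep_0+(\p_xR_0)\ep_{-1}=0$. By Theorem~\ref{thm:alg}, neither $H$ nor $R$ is Liouvillian.
\end{proof}

\begin{corollary}
For rational $a,b,c$, the following are equivalent: the Riemann function is elementary; it is Liouvillian; the Laplace chain terminates.
\end{corollary}

\begin{proof}
It remains to show that termination makes $R$ elementary. If $h=0$, then
\[
R=\exp\Bigl(-\int_\eta^ya(x,s)\,ds-\int_\xi^xb(s,\eta)\,ds\Bigr)\,,
\]
which is elementary by partial fractions. If $h\neq0$, write $NL=L_1M$ with $M=\p_y+a$, and put $M'=h^{-1}(\p_x+b)$. Then $M'M=1+h^{-1}L$. So the Volterra inverses, on functions vanishing to high order on two characteristics, satisfy $L^{-1}=M'L_1^{-1}N-h^{-1}$. Comparing the kernels of the double integrals shows that $R$ is obtained from the Riemann function of $L_1$ by applying $M'$ in $(x,y)$ and the adjoint of $N$ in $(\xi,\eta)$. Both operators have rational coefficients, and we conclude by induction. The other direction of the chain is symmetric.
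\end{proof}

\begin{corollary}\label{cor:elliptic}
If an analytic second order elliptic operator in the plane has a Liouvillian fundamental solution~\eqref{eq:G}, then its Laplace chain terminates. If the operator is $-\Delta+V$, then it is locally obtained from $-\Delta$ by finitely many (possibly complex) Moutard transformations.
\end{corollary}

\begin{proof}
Analytic continuation around $x=\xi$ fixes $F_0$ and takes $G$ to $G+2\pi iR$. So this function is Liouvillian too, and hence so is $R$. Apply Theorem~\ref{thm:main}. For $-\Delta+V$ we have $h_n=k_{-n}$, so the chain terminates on both sides. By Moutard's theorem~\cite[Livre~IV, Ch.~VII]{Darboux}, every equation $u_{xy}+cu=0$ with this property arises from $u_{xy}=0$ by finitely many Moutard transformations.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We use valuations, in the spirit of Rosenlicht's approach to Liouville's theorem (see~\cite{KT}). Let $\cN=F'(\theta)[\p_x,\p]u$, which has finite dimension over $F'(\theta)$. We shall prove that the sequence $\p^nu$ is bounded at every place of $F'(\theta)$ over $F'$.

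This is enough. In a fixed basis of $\cN$, the vector $u$ and the matrix of $\p$ are integral at all but finitely many places. So the coordinates of all $\p^nu$ have poles bounded by one divisor, and they span a finite-dimensional $F'$-space. Then Lemma~\ref{lem:critical} applies.

A place has a uniformizer $\varpi=\theta-g$ with $g\in F'$, or $\varpi=1/\theta$. Let $\widehat F=F'((\varpi))$ and $\widehat\cN=\widehat F\otimes\cN$. Both derivations preserve $F'[[\varpi]]$. Call the place \emph{special} if $\varpi=1/\theta$, or if $\theta$ is exponential and $\varpi=\theta$. At a special place both derivations preserve the ideal $(\varpi)$. At any other place $\p_x\varpi$ is a unit, since otherwise $\p_x$ would annihilate $\theta-g$ or $\theta/g$.

\emph{Every non-zero $z\in\widehat F$ with $\p_xz=0$ has valuation zero.} This is clear when $\p_x\varpi$ is a unit. At a special place, suppose that $z$ has leading term $g_0\theta^m$ with $m\ne0$. In the exponential case $\p_x(g_0\theta^m)=0$. In the primitive case $z=g_0\theta^m+g_1\theta^{m-1}+\cdots$, and $\p_x(mg_0\theta+g_1)=0$. Both contradict the hypothesis.

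\smallskip
\emph{Case I: $\p\varpi\in(\varpi)$.} Then $\p$ has norm at most one on $\widehat F$. We use the decomposition by Newton polygons, due to Robba and Christol--Dwork~\cite[Secs.~6.4--6.6]{Kedlaya}. For a finite-dimensional $\p$-module over a complete non-archimedean field with $|\p|\le1$, it gives $\widehat\cN=\cN'\oplus\cN''$, where $\cN'$ has a $\p$-stable lattice, while on $\cN''$ the operator $\p$ is bijective and $\p^{-1}$ is a strict contraction for a suitable norm.

The subspace $\cN'$ consists of the vectors with bounded $\p$-orbit. So it is stable under the bounded operator $\p_x$, which commutes with $\p$. Non-zero elements of $K$ have valuation zero. Hence every series in $\Psi$ converges on $\widehat\cN/\cN'$, and this gives an action of $\Psi$ compatible with $\p_x$.

Let $\bar u$ be the class of $u$, and put $\chi=W^{-1}\bar u$. Then $\p_x\chi=0$. The minimal monic operator in $\widehat F[\p]$ annihilating $\chi$ therefore has coefficients annihilated by $\p_x$, so they are integral. Thus $\p^n\chi$ is bounded, and $\chi=\p^{-n}\p^n\chi$ must be zero. Hence $u\in\cN'$.

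\smallskip
\emph{Case II: both $\p\varpi$ and $\p_x\varpi$ are units.} Taylor expansion with respect to $\p$ identifies $\widehat F$ with $\Omega_0((s))$, where $\Omega_0=\ker\p$ and $\p=d/ds$. Since $\p_x$ commutes with $\p$, we have $\p_x=\gamma\p+\tau$, where $\gamma\in\Omega_0^\times$ and the derivation $\tau$ acts on coefficients. So
\[
L=\gamma\p^2+\p\tau+a(\gamma\p+\tau)+c\,,\qquad a,c\in\Omega_0[[s]]\,.
\]

Let $\Omega$ be a differential closure of $(\Omega_0,\tau)$. Let $\mathcal U$ be the ring of finite sums of terms $e^\phi s^\mu w$. Here $\phi$ is a finite $\Omega$-linear combination of negative rational powers of $s$, $\mu\in\Omega$, and $w$ is a polynomial in $\log s$ whose coefficients are Puiseux series. The rules $\tau e^\phi=(\tau\phi)e^\phi$, $\tau s^\mu=(\tau\mu)s^\mu\log s$ and $\tau\log s=0$ extend $\tau$ to a derivation commuting with $\p$.

By the Hukuhara--Turrittin theorem~\cite[Ch.~3]{vdPS}, the $\widehat F[\p]$-linear maps $\widehat\cN\to\mathcal U$ form an $\Omega$-space of dimension $\dim\cN$, and they have no common kernel. The derivation $\tau$ acts on this space. As $\Omega$ is differentially closed, there is a basis $(\psi_i)$ of maps commuting with $\tau$, and hence with $\p_x$. In particular $L\psi_i(u)=0$.

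Every solution of $L$ in $\mathcal U$ lies in $\Omega[[s]]$. To see this, treat separately the components with given $\phi$ and given class of $\mu$ modulo $\mathbb Q$. If $\phi$ has a pole of order $d>0$, then $\p$ lowers the leading exponent by exactly $d+1$, and $\tau$ lowers it by at most $d$. So the term $\gamma\p^2$ cannot be cancelled, and the component is zero. If $\phi=0$, work modulo $\Omega[[s]]$. There $\p$ lowers the leading exponent by exactly one, and $\tau$ does not lower it, so the same argument applies.

Thus all $\psi_i(\p^nu)$ lie in $\Omega[[s]]$. Since $u$ generates $\widehat\cN$, the $\psi_i$ together embed $\widehat\cN$ in a power of $\Omega((s))$. This defines a norm on $\widehat\cN$ in which $\p^nu$ is bounded. All norms on a finite-dimensional space over a complete field are equivalent, and the proof is complete.
\end{proof}

\end{document}
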